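\documentclass[letterpaper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{blank}[thm]{}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}{\mathbf{TSp}}
\newcommand{\ff}[1]{^{\downarrow #1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\title{Limits of total Springer representations for classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

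\begin{document}
\begin{abstract}
For types $B$, $C$ and $D$, we show that normalized total Springer characters of growing rank converge exactly when the relative sizes of the Jordan blocks converge. As a consequence, we classify the characters of the infinite Weyl groups whose restrictions are nonnegative combinations of total Springer characters. This extends Kingman's theorem on partition structures to all classical types.
\end{abstract}
\maketitle

\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}
Let $\mathfrak g$ be a classical Lie algebra of rank $n$ over $\C$ with Weyl group $W_n$. The Borel subalgebras containing a nilpotent element $N\in\mathfrak g$ form the Springer fiber of $N$. Its cohomology is a $W_n$-module, called the total Springer representation. Following Vershik and Kerov \cite{vk}, one may ask which characters of $W_\infty=\bigcup_nW_n$ are limits of these representations, and which ones are mixtures of them in every rank.

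In type $A$ the total Springer representations are the Young permutation modules, and both questions are answered by Kingman's theorem \cite{kingman}; see also \cite{koo}. If Euler characteristics of Springer fibers are replaced by numbers of $\mathbb F_q$-points, one obtains the problem of describing central measures on infinite triangular matrices \cite{gkv}. It was solved by Matveev's proof of Kerov's conjecture \cite{matveev}. Cuenca and Olshanski posed the corresponding problem for unitary groups \cite{co1} and constructed large families of solutions \cite{co2}. For symplectic and orthogonal groups we know of no published classification, even for Euler characteristics.

Here we answer both questions for types $B$, $C$ and $D$. In each type the limits are indexed by the Kingman simplex, and every character that is a mixture of total Springer characters in all ranks is uniquely an average of these limits. We do not treat the version over $\mathbb F_q$.

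Although the parameter space is the same as in type $A$, the characters behave differently. They are usually not multiplicative on disjoint cycles (Example \ref{ex:two}), so the classification of extreme characters of $W_\infty$ \cite{hh} does not identify them. The reason is that Jordan blocks of odd multiplicity interact, and there may be on the order of $\sqrt n$ of them. The main point is to show that the blocks of size $o(n)$ leave no trace in the limit.

We use the restriction formula of Kim \cite{kim1}, which we solve by Pfaffians in Section \ref{sec:pf}. That section is close to \cite{kim2}, where total Springer representations are described by Green polynomials at $-1$, and to the Pfaffian formulas for annihilating particles \cite{tz}. The new part is the control of the inverse of the resulting matrix, uniformly in its size, in Sections \ref{sec:ineq} and \ref{sec:lim}.

\section{Notations and Preliminaries}
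\begin{blank}
Let $V$ be a complex orthogonal space of dimension $2n+1$ (type $B$), a symplectic space of dimension $2n$ (type $C$), or an orthogonal space of dimension $2n$ (type $D$). Put $\eps=0$ in type $C$ and $\eps=1$ otherwise. Let $\Gamma_n$ be the set of Jordan types of nilpotent elements in the Lie algebra of isometries of $V$, and let $\Gamma=\bigsqcup_{n\ge0}\Gamma_n$. Thus odd parts have even multiplicity if $\eps=0$, and even parts have even multiplicity if $\eps=1$.
\end{blank}

\begin{blank}
For $N$ of type $\lambda\in\Gamma_n$, let $\F_\lambda$ be the variety of $N$-stable isotropic flags $V_1\subset\cdots\subset V_n$ with $\dim V_i=i$. This is the Springer fiber in types $B$ and $C$. In type $D$ with $n\ge1$ it is a disjoint union of two isomorphic Springer fibers. It has no odd cohomology \cite{dlp}. We write $d(\lambda)>0$ for its Euler characteristic and $\spr(\lambda)$ for the character of $W_n$ on its cohomology, normalized as in \cite{lu1}. The characters $\spr(\lambda)$, $\lambda\in\Gamma_n$, are linearly independent, since the multiplicities of the representations attached to trivial local systems are triangular for the closure order \cite{bm}.
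\end{blank}

\begin{blank}
Call a finite set $K\subset\Z_{\ge0}$ \emph{admissible} if $\#K$ is odd in type $B$, and even in types $C$ and $D$. For any finite $K\subset\Z_{\ge0}$ put
$$|K|=\sum_{k\in K}k+\eps\lfloor\#K/2\rfloor .$$
Let $K_0=\{0\}$ in type $B$ and $K_0=\emptyset$ otherwise.

Given $\lambda=(1^{r_1}2^{r_2}\cdots)\in\Gamma_n$, let $\pi$ be the partition with $\lfloor r_j/2\rfloor$ parts equal to $j$. Let $\sigma$ be the set of $a$ such that $2a+\eps$ is a part of odd multiplicity. In type $C$ we adjoin $0$ to $\sigma$ if this is needed to make $\#\sigma$ even. This identifies $\Gamma_n$ with the set of pairs $(\sigma,\pi)$ such that $\sigma$ is admissible and $|\sigma|+|\pi|=n$.
\end{blank}

\begin{blank}\label{moves}
We join $\lambda=(\sigma,\pi)\in\Gamma_n$ to each $\mu\in\Gamma_{n-1}$ obtained by one of the following moves. Zero parts of $\pi$ are discarded.
\begin{enumerate}
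\item Replace a part $j$ of $\pi$ by $j-1$. The weight $\kappa(\mu,\lambda)$ is twice the multiplicity of $j$ in $\pi$.
\item Choose $a\in\sigma$ with $a\ge1$. If $a-1\notin\sigma$, replace $a$ by $a-1$. Otherwise delete $a$ and $a-1$ and add a part $2(a-1)+\eps$ to $\pi$. The weight is $\kappa(\mu,\lambda)=1$.
\end{enumerate}
All other weights are zero. By \cite[Theorem 3.1 and Section 5]{kim1}, evaluated at the identity of the component group,
\begin{equation}\label{eq:kim}
d(\lambda)=\sum_\mu\kappa(\mu,\lambda)d(\mu),\qquad
\Res^{W_n}_{W_{n-1}}\spr(\lambda)=\sum_\mu\kappa(\mu,\lambda)\spr(\mu).
\end{equation}
Let $d(\mu,\lambda)$ be the weighted number of descending paths from $\lambda$ to $\mu$. A function $\varphi:\Gamma\to\R_{\ge0}$ is \emph{harmonic} if it equals $1$ on the single vertex of $\Gamma_0$ and $\varphi(\mu)=\sum_\lambda\kappa(\mu,\lambda)\varphi(\lambda)$ for all $\mu$.
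\end{blank}

\begin{blank}
The Kingman simplex is the compact space
$$\Omega=\Big\{x=(x_1\ge x_2\ge\cdots\ge0)\ \Big|\ \sum x_i\le1\Big\}$$
with the product topology. The functions $p_k(x)=\sum_ix_i^k$, $k\ge2$, are continuous and separate points. Put $x(\lambda)=(\lambda_i/|\lambda|)_{i\ge1}\in\Omega$. For $x\in\Omega$, let $Y(x)$ be the set of positive numbers occurring an odd number of times in $x$.
\end{blank}

\begin{blank}
We write $a\ff k=a(a-1)\cdots(a-k+1)$ and $\one=(1,\ldots,1)^T$. If $A$ is an invertible skew matrix and $X$ has an even number of columns, then
\begin{equation}\label{eq:schur}
\Pf\begin{pmatrix}A&X\\-X^T&0\end{pmatrix}=\Pf(A)\Pf(X^TA^{-1}X).
\end{equation}
In particular, for $i\ne j$ the number $(A^{-1})_{ij}\Pf(A)$ is, up to sign, the Pfaffian of $A$ with the indices $i,j$ removed.
\end{blank}

\section{Main theorem}
\begin{thm}\label{thm:main}
Fix one of the types $B$, $C$, $D$.
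\begin{enumerate}[i)]
\item Let $\lambda$ run through a sequence in $\Gamma$ with $|\lambda|\to\infty$. The ratios $d(\mu,\lambda)/d(\lambda)$ converge for all $\mu\in\Gamma$ if and only if $x(\lambda)$ converges to some $x\in\Omega$. The limit $\varphi_x(\mu)$ depends only on $x$ and $\mu$, and every $x\in\Omega$ occurs.
\item Every harmonic function equals $\int_\Omega\varphi_x\,P(dx)$ for a unique Borel probability measure $P$. The map $x\mapsto\varphi_x$ is a homeomorphism from $\Omega$ onto the set of extreme harmonic functions.
\end{enumerate}
\end{thm}

By \eqref{eq:kim} there is a character $\chi_x$ of $W_\infty$ whose restriction to $W_m$ is $\sum_{\mu\in\Gamma_m}\varphi_x(\mu)\spr(\mu)$. Since the $\spr(\mu)$ are linearly independent, the theorem has the following reformulation.

\begin{cor}
As $|\lambda|\to\infty$, the functions $\spr(\lambda)/d(\lambda)$ converge pointwise on $W_\infty$ if and only if $x(\lambda)$ converges to some $x$, and then the limit is $\chi_x$. Let $\chi$ be a function on $W_\infty$ with $\chi(1)=1$ whose restriction to each $W_m$ is a nonnegative combination of the $\spr(\mu)$. Then $\chi=\int_\Omega\chi_x\,P(dx)$ for a unique probability measure $P$.
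\end{cor}

Theorem \ref{thm:main} will follow from Proposition \ref{prop:limit}, which also determines $\varphi_x$.

\section{Pfaffian formula}\label{sec:pf}
Let $\Lambda=\R[p_1,p_2,\ldots]$ be the ring of symmetric functions, with complete symmetric functions $h_j$. Define $q_j$ by $\sum q_jw^j=(\sum h_jw^j)^2$, and put $h_j=q_j=0$ for $j<0$. The products $q_\pi=\prod_iq_{\pi_i}$ form a basis of $\Lambda$. The derivations $D_k=k\,\partial/\partial p_k$ satisfy $D_kh_j=h_{j-k}$ and $D_kq_j=2q_{j-k}$. For $a,b\in\Z$ set
$$e(a,b)=2\sum_{j\ge0}h_{a+\eps+j}h_{b-j}-(1-\eps)h_ah_b .$$
Then $e(a,b)=0$ for $b<0$, and
$$D_ke(a,b)=e(a-k,b)+e(a,b-k),\qquad e(a,b)+e(b,a)=2q_{a+b+\eps}.$$

Let $\M$ be the graded free $\Lambda$-module with a basis element $\theta_K$ of degree $|K|$ for each admissible $K$. Take integers $a_1,\ldots,a_r$ with $r\equiv\#K\pmod2$. Form the skew matrix indexed by $1,\ldots,r$ followed by the elements of $K$ in increasing order, whose entries above the diagonal are
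$$e(a_i,a_j)\ \text{ at }(i,j),\qquad h_{a_i-k}\ \text{ at }(i,k),\qquad0\ \text{ at }(k,k').$$
Call its Pfaffian $\Phi_K(a_1,\ldots,a_r)$, and let $\Phi=\sum_K\Phi_K\theta_K$. Then $\Phi(a_1,\ldots,a_r)=0$ if $a_r<0$, and
\begin{align}
D_k\Phi(a_1,\ldots,a_r)&=\sum_i\Phi(a_1,\ldots,a_i-k,\ldots,a_r),\label{eq:der}\\
\Phi(\ldots,a,b,\ldots)+\Phi(\ldots,b,a,\ldots)&=2q_{a+b+\eps}\,\Phi(\ldots,\widehat a,\widehat b,\ldots),\label{eq:str}
\end{align}
where hats denote omission. The first identity is the Leibniz rule. In the second, the terms in which the two adjacent positions are not matched with each other cancel.

For $\lambda=(\sigma,\pi)$ with $\sigma=\{a_1>\cdots>a_r\}$, put $\Phi(\lambda)=q_\pi\Phi(a_1,\ldots,a_r)$. Let $\Phi_K(\lambda)$ be its coefficient of $\theta_K$.

\begin{prop}\label{prop:model}
The elements $\Phi(\lambda)$, $\lambda\in\Gamma_n$, form a basis of the degree $n$ part $\M_n$. If we write $D_k\Phi(\lambda)=\sum_{\mu\in\Gamma_{n-k}}\kappa_k(\mu,\lambda)\Phi(\mu)$, then
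$$\kappa_1=\kappa,\qquad|\kappa_k(\mu,\lambda)|\le2d(\mu,\lambda).$$
\end{prop}
\begin{proof}
The function $\Phi_K(a_1,\ldots,a_r)$ is homogeneous of degree $|\sigma|-|K|$, and each $e(a_i,a_j)$ with $i<j$ has positive degree. So for $|K|=|\sigma|$ this function is $\pm1$ if $K=\sigma$ and $0$ otherwise. By triangularity the elements $\Phi(\sigma,\emptyset)$ form a $\Lambda$-basis of $\M$, which gives the first claim.

Next apply \eqref{eq:der} and move $a_i-k$ to the right using \eqref{eq:str}. The following vertices $\mu$ occur in $D_k\Phi(\lambda)$, and they are pairwise distinct.
\begin{enumerate}[(a)]
\item A part $j\ge k$ of $\pi$ becomes $j-k$. The coefficient is twice the multiplicity of $j$.
\item An element $a\in\sigma$ becomes $b=a-k$, where $b\ge0$ and $b\notin\sigma$. The coefficient is $\pm1$.
\item Two elements $a>b\ge a-k$ of $\sigma$ with $a+b+\eps\ge k$ are deleted, and $a+b+\eps-k$ is added to $\pi$. The coefficient is $\pm1$ if $b=a-k$, and $\pm2$ otherwise.
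\end{enumerate}
For $k=1$ no transposition is needed, so all signs are positive and we recover \ref{moves}. For general $k$, the coefficient in (a) is at most $d(\mu,\lambda)$. In (b) and (c) it suffices to find one path from $\lambda$ to $\mu$. Let $a=b_0>\cdots>b_t$ be the elements of $\sigma\cap(b,a]$. Move $b_t$ down to $b$, then $b_{t-1}$ down to $b_t$, and so on. This takes $a-b$ steps. In case (c) it creates a part $2b+\eps$, which we shorten in the remaining $k-a+b$ steps.
\end{proof}

Let $\ev:\Lambda\to\R$ be the specialization $p_1=1$, $p_2=p_3=\cdots=0$, so that $\ev h_j=1/j!$. For $a,b\ge0$ put
\begin{equation}\label{eq:I}
I(a,b)=\int_0^1(1-u)^a(1+u)^b\,du=\sum_{j\ge0}\frac{b\ff j}{(a+1)\cdots(a+j+1)}.
\end{equation}
Integrating the derivative of $(1-u)^{a+1}(1+u)^b$ gives
\begin{equation}\label{eq:I2}
(a+b+1)I(a,b)=1+2bI(a,b-1),
\end{equation}
where the last term is $0$ for $b=0$. Comparing series, we obtain
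$$\hat e(a,b):=a!\,b!\ev e(a,b)=\begin{cases}(a+b+1)I(a,b)&\text{if }\eps=0,\\2I(a,b)&\text{if }\eps=1.\end{cases}$$
For any set $\sigma=\{a_1>\cdots>a_r\}\subset\Z_{\ge0}$, let $Z(\sigma)$ be the Pfaffian of the skew matrix with entries $\hat e(a_i,a_j)$ for $i<j$, bordered by a last column $\one$ if $r$ is odd. By Proposition \ref{prop:model} and \eqref{eq:kim} we have $D_1^n\Phi(\lambda)=d(\lambda)\theta_{K_0}$. Hence
\begin{equation}\label{eq:dim}
d(\lambda)=n!\ev\Phi_{K_0}(\lambda)=n!\,Z(\sigma)\prod_{a\in\sigma}\frac1{a!}\prod_i\frac{2^{\pi_i}}{\pi_i!}.
\end{equation}
If $\eps=0$, then $\hat e(a,0)=1$, so $Z(\sigma)$ does not change when $0$ is adjoined or deleted. Thus for every $\sigma$, of either parity, \eqref{eq:dim} applies to the partition with parts $2a+\eps$, $a\in\sigma$. In particular $Z(\sigma)>0$.

\begin{example}
In type $C$, the partition $(6,4,2)$ has $\sigma=\{3,2,1,0\}$. We get
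$$d(6,4,2)=6!\Big(\frac{11}{60}\cdot1-\frac14\cdot\frac12+\frac16\cdot\frac56\Big)=142,$$
which is the value found recursively in \cite{kim1}.
\end{example}

\section{Two inequalities}\label{sec:ineq}
In this section $\sigma=\{a_1>\cdots>a_r\}$ has either parity, and $n\ge\max(1,|\sigma|)$. Put $z_i=(a_i+\frac12)/n$. Then $\sum z_i\le2$, and so $z_i\le2/i$. Let $\omega(z,z')$ be $z+z'$ if $\eps=0$ and $2$ if $\eps=1$. Define a skew $r\times r$ matrix $E$ by
$$E_{ij}=n^\eps\hat e(a_i,a_j)=\omega(z_i,z_j)\,nI(a_i,a_j)\qquad(i<j).$$
Since $I(a,b)\ge1/(a+1)$, these entries are at least $1$. Let $A=E$ if $r$ is even, and let $A$ be $E$ bordered by $\one$ if $r$ is odd. Write $Z_n(\sigma)=\Pf A=n^{\eps\lfloor r/2\rfloor}Z(\sigma)$.

\begin{lem}\label{lem:fischer}
If $\sigma=\sigma'\sqcup\sigma''$, then $Z_n(\sigma')Z_n(\sigma'')\le Z_n(\sigma)$.
\end{lem}
\begin{proof}
Take an orthogonal sum $(V,N)=(V',N')\oplus(V'',N'')$, where the summands have Jordan blocks $2a+\eps$ for $a\in\sigma'$ and $a\in\sigma''$ respectively. Let $\lambda,\lambda',\lambda''$ be the three Jordan types, and put $m=|\sigma|$, $m'=|\sigma'|$, $m''=|\sigma''|$. The isometry $g=(1,-1)$ commutes with $N$, and every $g$-stable flag is a shuffle of a flag in $V'$ and a flag in $V''$.

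If $\dim V'$ or $\dim V''$ is even, then $m=m'+m''$. The fixed locus of $g$ on $\F_\lambda$ consists of $\binom m{m'}$ copies of $\F_{\lambda'}\times\F_{\lambda''}$. Its Euler characteristic is the Lefschetz number of $g$, which is at most $d(\lambda)$ because there is no odd cohomology. By \eqref{eq:dim} this says $Z(\sigma')Z(\sigma'')\le Z(\sigma)$.

If both dimensions are odd, then $m=m'+m''+1$. We let $g$ act on the $N$-stable isotropic flags $V_1\subset\cdots\subset V_{m-1}$. They form the Springer fiber, of Euler characteristic $d(\lambda)/2$. The same argument gives $\binom{m-1}{m'}d(\lambda')d(\lambda'')\le d(\lambda)/2$, so $Z(\sigma')Z(\sigma'')\le nZ(\sigma)$. In both cases we have the stated inequality.
\end{proof}

Let $\beta\in\R^r$ be the unique vector such that
\begin{equation}\label{eq:beta}
E\beta=\one,\ \ \one\cdot\beta=0\quad(r\text{ even}),\qquad\quad E\beta=0,\ \ \one\cdot\beta=1\quad(r\text{ odd}).
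\end{equation}
For even $r$ it is $E^{-1}\one$. For odd $r$ the last column of $A^{-1}$ is $-(\beta,0)$. By \eqref{eq:schur} we have $|\beta_i|=Z_n(\sigma\setminus\{a_i\})/Z_n(\sigma)$, and $|(A^{-1})_{ij}|=Z_n(\sigma\setminus\{a_i,a_j\})/Z_n(\sigma)$ for $i<j\le r$. So Lemma \ref{lem:fischer} shows that
\begin{equation}\label{eq:bound}
\text{all entries of $\beta$ and of $A^{-1}$ lie in $[-1,1]$.}
\end{equation}

The next lemma supplies the cancellation among small blocks. Its use of skew symmetry resembles the proof of Hilbert's inequality in \cite{mv}.

\begin{lem}\label{lem:energy}
Let $\xi\in[-1,1]^r$ satisfy $\one\cdot\xi=c$ and $E\xi=\alpha\one+v$, where $|\alpha|\le1$, $|c|\le1$ and $\sum|v_i|\le1$. Then for every $s>0$,
$$\Big|\sum_i\frac{s\,\xi_i}{s+z_i}\Big|\le3.$$
\end{lem}
\begin{proof}
Put $J(a,b)=\int_0^1u(1-u)^a(1+u)^b\,du$. Let $U(a,b)=(a+b+2)J(a,b)$ for $a\ge b$, and extend $U$ symmetrically. Integrating the derivative of $(1-u)^{a+1}(1+u)^{b+1}$ gives
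\begin{equation}\label{eq:U}
(a-b)I(a,b)=1-U(a,b)\qquad(a\ge b).
\end{equation}
For $a\ge b\ge1$ we have $I(a,b-1)=I(a-1,b-1)-J(a-1,b-1)$. So \eqref{eq:U} at $(a-1,b-1)$ yields $(a-b)I(a,b-1)=1-2aJ(a-1,b-1)$. Multiplying \eqref{eq:I2} by $a-b$, we obtain
$$(a+b+1)U(a,b)=1+4ab\,J(a-1,b-1)\qquad(a\ge b\ge0),$$
with last term $0$ if $b=0$. For $0<u<1$ the kernel
$$(1-u)^{\max(a,b)}(1+u)^{\min(a,b)}=(1-u^2)^{(a+b)/2}\Big(\frac{1-u}{1+u}\Big)^{|a-b|/2}$$
is positive semidefinite. Writing $U_{ij}=U(a_i,a_j)$, we conclude that $((z_i+z_j)U_{ij})$ is positive semidefinite. So is $(U_{ij})$, being its entrywise product with the Cauchy matrix $(1/(z_i+z_j))$.

Now let $f_i=z_i^{1+\eps}/(s+z_i)$. By \eqref{eq:U}, for all $i,j$ we have
$$(f_i-f_j)E_{ij}=L_{ij}(1-U_{ij}),\qquad L_{ij}=(1+\eps)\frac{\eps z_iz_j+s(z_i+z_j)}{(s+z_i)(s+z_j)}.$$
The matrix $(L_{ij}U_{ij})$ is positive semidefinite by the previous paragraph. Let $B$ be the sum in the statement. Multiplying by $\xi_i\xi_j$ and summing gives
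$$\sum_if_i\xi_i(E\xi)_i\le\frac12\,\xi^TL\xi=\begin{cases}B(c-B)&\text{if }\eps=0,\\c^2-B^2&\text{if }\eps=1.\end{cases}$$
If $\eps=0$, the left side is at least $\alpha(c-B)-1$. Thus $(B-\alpha)(B-c)\le1$ and $|B|\le2$. If $\eps=1$, then $f_i\le z_i$, so the left side is at least $-4$ and $B^2\le5$.
\end{proof}

\section{Limit of the inverse matrix}\label{sec:lim}
Fix $x\in\Omega$ and write $Y=Y(x)$. We begin with a uniqueness statement for the limiting linear system.

\begin{lem}\label{lem:unique}
Let $(m_y)_{y\in Y}$ be real numbers such that
\begin{equation}\label{eq:growth}
\sum_y|m_y|\,y<\infty,\qquad\sup_{s>0}\Big|\sum_y\frac{m_y\,y}{s+y}\Big|<\infty .
\end{equation}
If $2\sum_{y'\ne y}m_{y'}y'/(y-y')=(1+\eps)m_y$ for all $y\in Y$, then all $m_y$ vanish.
\end{lem}
\begin{proof}
Put $G(w)=\sum_ym_yy/(w-y)$ and
$$\Delta(w)=wG(w)^2-\sum_ym_y^2y^2\Big(\frac y{(w-y)^2}+\frac{2+\eps}{w-y}\Big).$$
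By hypothesis the constant term of $G$ at $y$ is $(1+\eps)m_y/2$. Hence the principal part of $\Delta$ at each $y$ is zero. Since $\Delta$ vanishes at infinity, $\Delta(w)=\sum_{j\ge1}\gamma_jw^{-j}$ on $\C\setminus\{0\}$. Set $\gamma_j=0$ for $j\le0$.

For $|w|\le1$ we have $|\Delta(w)|\le C|\operatorname{Im}w|^{-2}$. On the circle $|w|=t\le1$ we have $|w^2-t^2|=2t|\operatorname{Im}w|$, so $|(w^2-t^2)^2\Delta(w)|\le4Ct^2$ there. Cauchy's estimate gives
$$|\gamma_{j+4}-2t^2\gamma_{j+2}+t^4\gamma_j|\le4Ct^{j+2}.$$
Letting $t\to0$ shows that $\gamma_j=0$ for $j\ge3$. Moreover $s\Delta(-s)\to0$ as $s\downarrow0$, by \eqref{eq:growth} and dominated convergence. Therefore $\Delta=0$. Evaluating at $w=-s$, we get
$$sG(-s)^2\ge\sum_y\frac{m_y^2y^2}{s+y}.$$
The left side tends to $0$ with $s$, so every $m_y$ is zero.
\end{proof}

For the rest of this section $\lambda=(\sigma,\pi)\in\Gamma_n$ runs through a sequence with $n\to\infty$ and $x(\lambda)\to x$. We use the notation of Section \ref{sec:ineq} for $\sigma$ and $n$, and we suppress the index of the sequence. Let $u_k=(a_i\ff k/n^k)_{1\le i\le r}$. For $k\ge1$ its entries are nonnegative with sum at most $1$.

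\begin{prop}\label{prop:system}
Fix $k\ge1$ and $\eta\in\{0,1\}$. Suppose that vectors $\xi\in[-1,1]^r$ satisfy $\one\cdot\xi=c'$ and $E\xi=\alpha'\one+\eta u_k$, where $c',\alpha'\in[-1,1]$ converge to $c,\alpha$. Then exactly one family $(m_y)_{y\in Y}$ satisfies \eqref{eq:growth} and
\begin{equation}\label{eq:system}
(1+\eps)(c-m_y)+2\sum_{y'\ne y}\frac{m_{y'}y'}{y-y'}=y^\eps(\alpha+\eta y^k)\qquad(y\in Y).
\end{equation}
Moreover $u_l\cdot\xi\to\sum_{y\in Y}m_yy^l$ for every $l\ge1$.
\end{prop}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:unique}, so we may pass to subsequences freely. Put $z_i=\xi_i=0$ for $i>r$. Assume that each $z_i$ tends to a limit $\zeta_i$, that each $\xi_i$ converges, and that $\sum\xi_iz_i$ converges. For $y>0$ set
$$C_y=\{i\mid\zeta_i=y\},\qquad m_y=\lim\sum_{i\in C_y}\xi_i,$$
and let $\delta=\lim\sum_i\xi_iz_i-\sum_ym_yy$. Note that $\sum|m_y|y\le2$. The parts of $\lambda$ that do not come from $\sigma$ occur in equal pairs, so $\#C_y$ is odd exactly when $y\in Y$.

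Suppose that numbers $g(j)$, depending on $\lambda$, satisfy $g(j)=g_0'+g_1'z_j+O(z_j^2)$ uniformly, where $g_0',g_1'$ converge to $g_0,g_1$. Suppose also that $g(j)\to\bar g(y)$ for $j\in C_y$. Since $z_j\le2/j$, dominated convergence gives
\begin{equation}\label{eq:rule}
\sum_j\xi_jg(j)\longrightarrow g_0c+g_1\delta+\sum_ym_y(\bar g(y)-g_0).
\end{equation}

First take $g(j)=s/(s+z_j)$. By Lemma \ref{lem:energy},
$$\Big|c-\frac\delta s-\sum_y\frac{m_yy}{s+y}\Big|\le3\qquad(s>0).$$
Multiplying by $s$ and letting $s\to0$ gives $\delta=0$, and then \eqref{eq:growth} follows. Taking $g=u_l$ in \eqref{eq:rule} now gives $u_l\cdot\xi\to\sum m_yy^l$.

Next fix $y$ with $C=C_y\ne\emptyset$ and fix $i\in C$. Take $g(j)=E_{ij}$ for $j\notin C$, and $g(j)=0$ for $j\in C$. The series \eqref{eq:I} shows that $E_{ij}\to\omega(y,\zeta_j)/(y-\zeta_j)$ for each fixed $j\notin C$. It also shows that
$$nI(a_i,a_j)=\frac n{a_i+1}+\frac{na_j}{(a_i+1)(a_i+2)}+O(z_j^2)$$
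uniformly for $z_j\le y/2$. The remaining indices satisfy $j\le4/y$, so \eqref{eq:rule} applies. Let $E_C$ and $\xi_C$ be the restrictions of $E$ and $\xi$ to $C$. We obtain $E_C\xi_C=\tau\one+o(1)$, where
$$\tau=\alpha+\eta y^k-y^{-\eps}\Big((1+\eps)(c-m_y)+2\sum_{y'\ne y}\frac{m_{y'}y'}{y-y'}\Big).$$
Take the scalar product with the vector \eqref{eq:beta} attached to the set $\{a_i\mid i\in C\}$. This vector is bounded by \eqref{eq:bound}, and $E_C$ is skew. If $\#C$ is even we get $\one\cdot\xi_C\to0$, so $m_y=0$. If $\#C$ is odd we get $\tau=0$. Thus the family $(m_y)$ is supported on $Y$ and satisfies \eqref{eq:system}.
\end{proof}

In types $C$ and $D$ put $v_k=u_k$ for $k\ge0$. In type $B$ put $v_k=(u_k,0)$ for $k\ge1$, and $v_0=(0,\ldots,0,1)$. Define $S_{kl}=v_k^TA^{-1}v_l$. We claim that for every admissible $K$,
\begin{equation}\label{eq:ratio}
\frac{\ev\Phi_K(\lambda)}{n^{|K|}\ev\Phi_{K_0}(\lambda)}=\Pf(S_{kl})_{k,l\in K\triangle K_0},
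\end{equation}
where $\triangle$ is the symmetric difference. Indeed, after rescaling rows and columns, the left side is the Pfaffian of $E$ bordered by $(u_k)_{k\in K}$, divided by $\Pf A$. The numerator equals the Pfaffian of $A$ bordered by $(v_k)_{k\in K\triangle K_0}$; in type $B$, bordering by $v_0$ simply cancels the last index of $A$. So \eqref{eq:schur} gives the claim.

\begin{cor}\label{cor:S}
Each $S_{kl}$ tends to a limit $S_{kl}(x)$ that depends only on $x$.
\end{cor}
\begin{proof}
For $l\ge1$ we have $S_{l0}=u_l\cdot\beta$ in types $C$ and $D$, and $S_{l0}=-u_l\cdot\beta$ in type $B$. So $|S_{l0}|\le1$, and Proposition \ref{prop:system} with $\xi=\beta$ and $\eta=0$ proves the claim for $S_{l0}=-S_{0l}$.

For $k\ge1$ let $\xi$ consist of the first $r$ coordinates of $A^{-1}v_k$. Then $\xi\in[-1,1]^r$ by \eqref{eq:bound}, and $S_{lk}=u_l\cdot\xi$ for $l\ge1$. Proposition \ref{prop:system} applies with $\eta=1$. Here $(c',\alpha')=(S_{0k},0)$ in types $C$ and $D$, and $(c',\alpha')=(0,-S_{0k})$ in type $B$.
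\end{proof}

\section{Proof of the main theorem}
Let $K$ be admissible and let $\rho$ be a partition with all parts at least $2$. Put $D_\rho=\prod_iD_{\rho_i}$ and $t=|\rho|+|K|$. For $\lambda\in\Gamma_n$ define
$$F_{\rho,K}(\lambda)=\frac{\ev D_\rho\Phi_K(\lambda)}{n^t\ev\Phi_{K_0}(\lambda)}.$$
Proposition \ref{prop:model} gives $D_1^{n-m}\Phi(\lambda)=\sum_{\mu\in\Gamma_m}d(\mu,\lambda)\Phi(\mu)$. Together with \eqref{eq:dim}, this implies that for $t\le m\le n$,
\begin{equation}\label{eq:martin}
\sum_{\mu\in\Gamma_m}\frac{d(\mu,\lambda)}{d(\lambda)}\ev D_\rho\Phi_K(\mu)=\frac{n^t}{n\ff t\,(m-t)!}\,F_{\rho,K}(\lambda).
\end{equation}
For fixed $m$, the matrix $(\ev D_\rho\Phi_K(\mu))$ with $t\le m$ and $\mu\in\Gamma_m$ is invertible. Indeed, up to nonzero factors it expresses the basis $\Phi(\mu)$ of $\M_m$ in the basis $p_1^{m-t}p_\rho\theta_K$. So it is enough to find the limits of the $F_{\rho,K}$.

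\begin{lem}\label{lem:one}
For fixed $k\ge2$ we have $F_{(k),K_0}(\lambda)=p_k(x(\lambda))+O(n^{-1/4})$, uniformly in $\lambda\in\Gamma_n$.
\end{lem}
\begin{proof}
Put $R(a,b)=a!\,b!\ev D_ke(a,b)-(a\ff k+b\ff k)\hat e(a,b)$. The border entries in type $B$ need no such correction, since $a!\ev D_kh_a=a\ff k$. By the Leibniz rule,
$$n^kF_{(k),K_0}(\lambda)=\sum_i\frac{2\pi_i\ff k}{2^k}+\sum_ia_i\ff k+\sum_{i<j}\pm R(a_i,a_j)\frac{Z(\sigma\setminus\{a_i,a_j\})}{Z(\sigma)}.$$
The first two sums add up to $n^kp_k(x(\lambda))+O(n^{k-1})$. By Lemma \ref{lem:fischer}, the last fraction is at most $1/\hat e(a_i,a_j)$. We will show that
\begin{equation}\label{eq:R}
R(a,b)/\hat e(a,b)=O(a^{k-1}+b\,a^{k-3/2})\qquad(a>b\ge0).
\end{equation}
The $a_i$ are distinct, so $r=O(n^{1/2})$ and $\sum\sqrt{a_i}\le\sqrt{rn}$. Hence \eqref{eq:R} bounds the third sum by $O(rn^{k-1}+n^{k-1}\sqrt{rn})=O(n^{k-1/4})$, as required.

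To prove \eqref{eq:R} we may assume that $a$ is large. Let $\bar u(a,b)=J(a,b)/I(a,b)$, the mean of $u$ for the density proportional to $(1-u)^a(1+u)^b$ on $[0,1]$. It increases with $b$. If $b\le a/2$, then $J(a,b)\le4/a^2$ and $I(a,b)\ge1/(a+1)$. If $a/2<b\le a+k$, then
$$\bar u(a,b)\le\bar u(a,a+k)\le2^k\bar u(a,a)\le2^k/\sqrt a,$$
because $J(a,a)=1/(2a+2)$ and $I(a,a)\ge2/(3\sqrt a)$. In both cases $\bar u(a,b)=O(a^{-1}+ba^{-3/2})$.

Both $(1-u)^k$ and $(1+u)^{-k}$ lie in $[1-ku,1]$. Therefore $I(a,b)/I(a-k,b)$ and, for $b\ge k$, $I(a,b-k)/I(a,b)$ are $1+O(a^{-1}+ba^{-3/2})$. The same holds with $\hat e$ in place of $I$. Now \eqref{eq:R} follows from
$$R(a,b)=a\ff k\big(\hat e(a-k,b)-\hat e(a,b)\big)+b\ff k\big(\hat e(a,b-k)-\hat e(a,b)\big),$$
where the second term is absent for $b<k$.
\end{proof}

\begin{prop}\label{prop:limit}
If $n\to\infty$ and $x(\lambda)\to x$, then
$$F_{\rho,K}(\lambda)\longrightarrow p_\rho(x)\,\Pf\big(S_{kl}(x)\big)_{k,l\in K\triangle K_0}.$$
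\end{prop}
\begin{proof}
We use induction on the number of parts of $\rho$. For $\rho=\emptyset$ apply \eqref{eq:ratio} and Corollary \ref{cor:S}. To add a part $k$, use Proposition \ref{prop:model} and \eqref{eq:dim} to write
$$F_{\rho\cup(k),K}(\lambda)=\Big(1-\frac kn\Big)^t\sum_{\mu\in\Gamma_{n-k}}w(\mu)F_{\rho,K}(\mu),\qquad
w(\mu)=\frac{n\ff k}{n^k}\,\frac{\kappa_k(\mu,\lambda)d(\mu)}{d(\lambda)}.$$
The bound on $\kappa_k$ gives $\sum|w(\mu)|\le2$. The case $(\rho,K)=(\emptyset,K_0)$ gives $\sum w(\mu)=F_{(k),K_0}(\lambda)$, which tends to $p_k(x)$ by Lemma \ref{lem:one}.

If $w(\mu)\ne0$, then $\mu$ is obtained from $\lambda$ by removing $2k$ boxes. So $x(\mu)\to x$ for every choice of such $\mu$ along the sequence. By induction, $F_{\rho,K}(\mu)$ therefore converges uniformly on the support of $w$. This proves the statement for $\rho\cup(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
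If $x(\lambda)\to x$, then \eqref{eq:martin} and Proposition \ref{prop:limit} show that $d(\mu,\lambda)/d(\lambda)$ has a limit $\varphi_x(\mu)$ depending only on $x$ and $\mu$. The levels of $\Gamma$ are finite, so $\varphi_x$ is harmonic. Every $x$ occurs: take a part $2\lfloor nx_i\rfloor-\eps$ for each $i$ with $nx_i\ge1$, and complete to an element of $\Gamma_n$ with parts equal to $1$. A diagonal argument now shows that $x\mapsto\varphi_x$ is continuous.

Taking $K=K_0$ and $m=|\rho|$ in \eqref{eq:martin}, we obtain
\begin{equation}\label{eq:moment}
p_\rho(x)=\sum_{\mu\in\Gamma_{|\rho|}}\varphi_x(\mu)\ev D_\rho\Phi_{K_0}(\mu).
\end{equation}
Hence $\varphi_x$ determines $x$. If all ratios $d(\mu,\lambda)/d(\lambda)$ converge, then $x(\lambda)$ has only one limit point in the compact space $\Omega$. This proves i).

By i), continuity and compactness, for each $\mu$ we have
$$\max_{\lambda\in\Gamma_n}\Big|\frac{d(\mu,\lambda)}{d(\lambda)}-\varphi_{x(\lambda)}(\mu)\Big|\longrightarrow0 .$$
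Let $\varphi$ be harmonic. The weights $d(\lambda)\varphi(\lambda)$ form a probability measure on $\Gamma_n$; let $P_n$ be its image in $\Omega$. Then
$$\varphi(\mu)=\sum_{\lambda\in\Gamma_n}d(\mu,\lambda)\varphi(\lambda)=\int_\Omega\varphi_x(\mu)\,P_n(dx)+o(1).$$
So any weak limit point $P$ of the $P_n$ represents $\varphi$. By \eqref{eq:moment}, the function $\varphi$ determines all integrals $\int p_\rho\,dP$. These determine $P$ by the Stone--Weierstrass theorem. Thus $P\mapsto\int\varphi_x\,P(dx)$ is an affine bijection, and the extreme harmonic functions correspond to point masses. This proves ii).
\end{proof}

\section{Closed formulas in some special cases}
Suppose that $\mu$ has distinct parts, i.e. the orbit is distinguished, and write $\mu=(K,\emptyset)$. Take $\rho=\emptyset$ and $m=|K|$ in \eqref{eq:martin}. By the triangularity in the proof of Proposition \ref{prop:model}, only one term survives on the left. Hence
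$$\varphi_x(\mu)=\Big|\Pf\big(S_{kl}(x)\big)_{k,l\in K\triangle K_0}\Big|.$$
In particular this value depends only on $Y(x)$. If $Y(x)$ is finite, it is found by solving the finite linear systems \eqref{eq:system}.

\begin{example}\label{ex:two}
In type $C$ we have $\varphi_x((2l))=|\sum_ym_yy^l|$, where $(m_y)$ solves \eqref{eq:system} with $\alpha=1$ and $c=\eta=0$. If $Y(x)=\{y\}$, this is $y^l$. If $Y(x)=\{y_1>y_2\}$, then $m_{y_2}=-m_{y_1}=(y_1-y_2)/(y_1+y_2)$, and so
$$\varphi_x((2l))=\frac{(y_1-y_2)(y_1^l-y_2^l)}{y_1+y_2}.$$
Let $t_i\in W_\infty$ change the sign of the $i$-th coordinate. For $l=1,2$, every $\spr(\mu)$ with $\mu\in\Gamma_l$ and $\mu\ne(2l)$ is induced from a proper parabolic subgroup \cite{lu2}, so it vanishes at $-1\in W_l$. The character $\spr((2l))$ is trivial. In the second case above we therefore get
$$\chi_x(t_1)=\frac{(y_1-y_2)^2}{y_1+y_2},\qquad\chi_x(t_1t_2)=(y_1-y_2)^2>\chi_x(t_1)\chi_x(t_2).$$
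\end{example}

\begin{rmk}
Extreme characters of $W_\infty$ are multiplicative on elements with disjoint supports \cite{hh}. So this $\chi_x$ is decomposable as a character, although it is extreme among mixtures of total Springer characters. This does not happen in type $A$.
\end{rmk}

\end{document}
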